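\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\uep}{u_{\ep}}
\newcommand{\uzep}{u_{0\ep}}
\newcommand{\Fep}{E_{\ep}^{**}}
\newcommand{\phiep}{\varphi_{\ep}}
\newcommand{\phieps}{\varphi_{\ep}^{**}}
\newcommand{\step}[1]{\paragraph{\textmd{\emph{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Comparing gradient-flows by alternating steps: a short proof of
the slow time limit for a regularized Perona-Malik equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colombo and Gobbino showed that the total variation flow is the slow
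time limit of Guidotti's regularization of the Perona-Malik equation.
We give an elementary proof of their theorem, in every dimension, for
all initial data converging in $L^{2}$, and uniformly for $t\geq 0$.

We advance the approximating solution and the limit solution in turn,
each one serving as a test function for the other. The resulting
inequalities telescope. The argument needs no compactness, slopes or
resolvents.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:}
35K55, 35B40, 47H20.
\end{abstract}

\section{Introduction}

The regularized Perona-Malik equation
\begin{equation}
u_{t}=\mathrm{div}\left(\frac{\nabla u}{1+|\nabla u|^{2}}\right)
+\delta\,\Delta u
\qquad (x,t)\in\Omega\times(0,+\infty)
\label{eqn:PM}
\end{equation}
was proposed by P.~Guidotti~\cite{guidotti}. The case $\delta=0$ is the
image denoising model of P.~Perona and J.~Malik~\cite{PM}. For small
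$\delta>0$ the diffusion is still backward in a range of gradients, but
global solutions exist in the Young measure framework
of~\cite{KP,demoulini}.

If we choose $\delta=\ep^{2}|\log\ep|/2$ and accelerate time by the
factor $(\ep|\log\ep|)^{-1}$, then (\ref{eqn:PM}) with Neumann boundary
conditions becomes the formal gradient-flow of
$\int_{\Omega}\phiep(|\nabla u|)\,dx$, where
\begin{equation}
\phiep(\sigma):=\frac{\log(1+\sigma^{2})}{2\ep|\log\ep|}
+\frac{\ep}{4}\,\sigma^{2}.
\label{defn:phi}
\end{equation}
M.~Colombo and M.~Gobbino~\cite{CG} proved that, as $\ep\to 0^{+}$, the
corresponding solutions $\uep(t)$ tend to the solution $u(t)$ of the
total variation flow (see~\cite{ABCM})
$$u_{t}=\mathrm{div}\left(\frac{\nabla u}{|\nabla u|}\right),$$
uniformly on the whole half-line $t\geq 0$. Their proof combines
Gamma-convergence, compactness in $BV(\Omega)$, the theorems of Ascoli
and Helly, and a stability theorem for maximal slope curves. It treats
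bounded data with bounded energy first, and reaches general data by a
further approximation.

In this paper we estimate the distance between $\uep$ and $u$ directly.
Besides continuity, the only property of a gradient-flow $v$ of a convex
energy $F$ that we use is
\begin{equation}
\|v(t)-w\|^{2}+2(t-s)F(v(t))\leq\|v(s)-w\|^{2}+2(t-s)F(w),
\label{evi}
\end{equation}
valid for all $0\leq s<t$ and all test points $w$.

The proof has three steps. First, two elementary bounds on the energies
show that $\uep$ satisfies, up to a small error, the same inequality
(\ref{evi}) as $u$. Second, on each interval of a time grid we move
$\uep$ while $u$ stands still, and then we move $u$ while $\uep$ stands
still. The two inequalities fit together in the chain (\ref{chain})
below, which gives uniform convergence on bounded intervals. Third, two
more choices of $w$ in (\ref{evi}) take care of large times.

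Let us compare this with the other available approaches. The shortest
alternative to~\cite{CG} known to us is to check Mosco convergence of the
convexified energies, to quote the stability theory of convex
gradient-flows \cite[Theorems~3.66 and~3.74]{attouch}, and to add an
argument for large times. J.~M.~T\"olle~\cite{tolle} applies that theory
to the $p$-Laplacian as $p\to 1$. The passage to the limit is then
contained in the quoted theorems. A recent concise proof of this
stability result, in a more general setting, is due to Y.~Giga,
M.~{\L}asica and P.~Rybka~\cite[Section~3]{GLR}. It obtains weak
convergence of resolvents by compactness, upgrades it to strong
convergence, regularizes the initial data, and returns to the flows by
contractivity and the error estimate of~\cite{NSV} for the implicit Euler
scheme. The quantitative comparison in \cite[Appendix~A]{DSPS} also goes
through that scheme. In metric spaces, M.~Muratori and
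G.~Savar\'e~\cite{MS} characterize the convergence of flows, without
compactness, by a Gamma-limsup inequality for slopes. Their applications
(Sections~5.2 and~5.3) include one-sided bounds on the energies of the
kind we use. Thus we claim no novelty for the statement of our abstract
result, Theorem~\ref{thm:abstract}. The point is its proof, which needs
none of these intermediate constructions.

Several ingredients are borrowed. Inequality (\ref{evi}) is a standard
integrated form of the evolution variational inequality
(see~\cite{AGS,DS}). Testing two solutions against each other is the
classical way to prove uniqueness for such inequalities~\cite{benilan}.
Telescoping energy differences appear in~\cite{NSV}, and alternating
steps in Trotter product formulas~\cite{CM}. The test point $-u(t)$ is
R.~E.~Bruck's device for even functionals~\cite{bruck}. From~\cite{CG} we
take the linear bounds on the integrand (with a shorter proof of the
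lower one) and the final triangle inequality. Whatever we use of these
ideas is proved below.

Section~\ref{sec:statements} contains the setting and the statements.
In Section~\ref{sec:abstract} we compare two gradient-flows in a Hilbert
space, and in Section~\ref{sec:proofs} we apply the comparison to the
Perona-Malik energies.

\section{Notations and statements}\label{sec:statements}

Throughout the paper $n\geq 1$, and $\Omega\subseteq\re^{n}$ is a bounded
extension domain in the sense of \cite[Definition~3.20]{AFP}, for
instance a bounded open set with Lipschitz boundary. It need not be
connected. We use only the following part of the definition: every
function of bounded variation in $\Omega$ has an extension
$\widetilde{w}\in BV(\re^{n})$ with
$|D\widetilde{w}|(\partial\Omega)=0$.

For $\ep\in(0,1)$, let $\phieps$ be the largest convex function on $\re$
below $\phiep$. It is even, it vanishes at $0$, and
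$\phieps(\sigma)\geq\ep\sigma^{2}/4$. For $w\in L^{2}(\Omega)$ we set
$$\Fep(w):=\int_{\Omega}\phieps(|\nabla w(x)|)\,dx
\quad\mbox{if }w\in H^{1}(\Omega),$$
and $\Fep(w):=+\infty$ otherwise. We denote by $TV(w)\in[0,+\infty]$ the
total variation of $w$ in $\Omega$. Both functionals are convex and lower
semicontinuous in $L^{2}(\Omega)$, and finite on a dense set. Their flows
are defined by the following classical result
\cite[Theorems~3.1 and~3.2]{brezis}.

\begin{thmbibl}[Gradient-flows of convex functionals]\label{thm:brezis}
Let $H$ be a real Hilbert space, and let $F:H\to[0,+\infty]$ be convex,
lower semicontinuous, and finite on a dense set. For every $v_{0}\in H$
there is a unique continuous curve $v:[0,+\infty)\to H$, locally
Lipschitz in $(0,+\infty)$, such that $v(0)=v_{0}$ and, for almost every
$t>0$,
\begin{equation}
\langle v'(t),v(t)-w\rangle\leq F(w)-F(v(t))
\qquad\forall w\in H.
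\label{defn:gf}
\end{equation}
Moreover $t\mapsto F(v(t))$ is finite and nonincreasing in $(0,+\infty)$.
\end{thmbibl}

We call $v$ the \emph{gradient-flow} of $F$ starting from $v_{0}$. As
in~\cite{CG}, the rescaled approximating solutions are the gradient-flows
of $\Fep$ in $L^{2}(\Omega)$, and the total variation flow with Neumann
boundary conditions is the gradient-flow of $TV$.\footnote{The
normalization is that of the energy (\ref{defn:phi}), on which the proofs
in~\cite{CG} are based. It corresponds to the coefficient $\ep/2$ in
front of the Laplacian, where the rescaled equation displayed in the
arXiv version of~\cite{CG} has $\ep/4$.} Remark~\ref{rmk:notions} recalls
why the other descriptions given in~\cite{CG} lead to the same curves.

Two bounds relate the energies.

\begin{prop}[Energy bounds]\label{prop:energy}
Let $\eta>0$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
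\item \emph{(Lower bound)} For all small enough $\ep$, the inequality
$TV\leq(1+\eta)\Fep+\eta$ holds in the whole of $L^{2}(\Omega)$.
\item \emph{(Upper bound)} For every $w\in L^{2}(\Omega)$ with
$TV(w)<+\infty$ there is $z\in L^{2}(\Omega)$ such that
$\|z-w\|_{L^{2}(\Omega)}\leq\eta$, and $\Fep(z)\leq TV(w)+\eta$ for all
small enough $\ep$.
\end{enumerate}
\end{prop}

Our goal is the main theorem of~\cite{CG}. The initial data are allowed
to be unbounded and to have infinite energy.

\begin{thm}[Global-in-time convergence]\label{thm:main}
Let $\Omega\subseteq\re^{n}$ be a bounded extension domain, and let
$\uzep\to u_{0}$ in $L^{2}(\Omega)$ as $\ep\to 0^{+}$. Let $\uep$ be the
gradient-flow of $\Fep$ starting from $\uzep$, and let $u$ be the
gradient-flow of $TV$ starting from $u_{0}$.

Then
$$\lim_{\ep\to 0^{+}}\,\sup_{t\geq 0}
\|\uep(t)-u(t)\|_{L^{2}(\Omega)}=0.$$
\end{thm}

A formal computation motivates the proof. Testing (\ref{defn:gf}) for
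each flow with the other one gives
$$\frac{1}{2}\frac{d}{dt}\|\uep-u\|_{L^{2}(\Omega)}^{2}\leq
\bigl[TV(\uep)-\Fep(\uep)\bigr]+\bigl[\Fep(u)-TV(u)\bigr].$$
The lower bound controls the first bracket from above, with no need to
know that $\uep$ has a limit. The second bracket is infinite when
$u(t)\notin H^{1}(\Omega)$. However, once $u$ is frozen on the intervals
of a time grid, only finitely many of its values act as test points, and
the upper bound provides a substitute for each of them.

\section{Comparing gradient-flows by alternating steps}
\label{sec:abstract}

Let $H$, $F$, $v$ be as in Theorem~\ref{thm:brezis}. If $0\leq s<t$ and
$w\in H$, then for almost every $\tau\in(s,t)$ we have
$$\frac{d}{d\tau}\|v(\tau)-w\|^{2}\leq 2F(w)-2F(v(\tau))
\leq 2F(w)-2F(v(t)).$$
Integration gives (\ref{evi}), the case $s=0$ following by continuity.
When $F(0)=0$, the choice $w=0$ yields
\begin{equation}
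\|v(t)\|^{2}+2(t-s)F(v(t))\leq\|v(s)\|^{2}
\qquad\forall\,0\leq s<t.
\label{evi0}
\end{equation}

\begin{thm}[Convergence on bounded intervals]\label{thm:abstract}
Let $F$ and $F_{\ep}$, with $\ep\in(0,1)$, be functionals on $H$ as in
Theorem~\ref{thm:brezis}, all vanishing at $0$. Assume that for every
$\eta>0$
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $F\leq(1+\eta)F_{\ep}+\eta$ in $H$ for all small enough $\ep$;
\item whenever $F(w)<+\infty$, there is $z\in H$ such that
$\|z-w\|\leq\eta$, and $F_{\ep}(z)\leq F(w)+\eta$ for all small enough
$\ep$.
\end{enumerate}

Let $\uep$ and $u$ be gradient-flows of $F_{\ep}$ and $F$, respectively,
with $\uep(0)\to u(0)$. Then $\uep\to u$ uniformly in $[0,T]$ for every
$T>0$.
\end{thm}

\step{Proof}
Fix $R>\|u(0)\|$. By (\ref{evi0}), for small $\ep$ we have
\begin{equation}
\|\uep(s)\|\leq R,\qquad 2(t-s)F_{\ep}(\uep(t))\leq R^{2}
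\qquad\forall\,0\leq s<t.
\label{est:R}
\end{equation}

\step{Changing the energy}
Let $\eta>0$ and $F(w)<+\infty$. We claim that, for $\ep$ small enough
(depending on $\eta$ and $w$) and all $0\leq s<t\leq s+1$,
\begin{equation}
\|\uep(t)-w\|^{2}+2(t-s)F(\uep(t))\leq
\|\uep(s)-w\|^{2}+2(t-s)F(w)+C\eta,
\label{evi-approx}
\end{equation}
where $C:=(R+2)^{2}$. Indeed, write (\ref{evi}) for $\uep$ and $F_{\ep}$,
with the test point $z$ given by (ii). Replacing $F_{\ep}(\uep(t))$ by
$F(\uep(t))$ costs at most $(R^{2}+2)\eta$, by (i) and (\ref{est:R}).
Replacing $F_{\ep}(z)$ by $F(w)$ costs at most $2\eta$. Replacing $z$ by
$w$ in the two squared norms costs
$2\langle\uep(t)-\uep(s),z-w\rangle\leq 4R\eta$. These three bounds add
up to $C\eta$.

\step{Alternating steps}
Fix $h\in(0,1]$ and an integer $N\geq T/h$. The shifted curve
$v(t):=u(t+h)$ is a gradient-flow of $F$, and $F(v(t))$ is finite and
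nonincreasing for $t\geq 0$. Set
$$D_{\ep}(t):=\|\uep(t)-v(t)\|^{2}+2hF(v(t)).$$

Given $\eta>0$, take $\ep$ so small that (\ref{evi-approx}) holds for the
$N$ points $w=v(kh)$, $k=0,\ldots,N-1$. Let $s=kh$ be one of these grid
times, and let $s<t\leq s+h$. We use first (\ref{evi}) for $v$ with
$w=\uep(t)$, and then (\ref{evi-approx}) with $w=v(s)$:
\begin{equation}
\begin{aligned}
&\|\uep(t)-v(t)\|^{2}+2(t-s)F(v(t))\\
&\qquad\leq\|\uep(t)-v(s)\|^{2}+2(t-s)F(\uep(t))\\
&\qquad\leq\|\uep(s)-v(s)\|^{2}+2(t-s)F(v(s))+C\eta.
\end{aligned}
\label{chain}
\end{equation}
Adding $2(h-t+s)$ times the inequality $F(v(t))\leq F(v(s))$, we get
$D_{\ep}(t)\leq D_{\ep}(s)+C\eta$. By induction on $k$,
$$D_{\ep}(t)\leq D_{\ep}(0)+NC\eta\qquad\forall t\in[0,T].$$

As $\ep\to 0^{+}$, the initial value $D_{\ep}(0)$ tends to
$$\omega(h):=\|u(0)-u(h)\|^{2}+2hF(u(h)).$$
Since $\eta$ is arbitrary, it follows that
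$$\limsup_{\ep\to 0^{+}}\,\sup_{t\in[0,T]}\|\uep(t)-u(t)\|\leq
\omega(h)^{1/2}+\sup_{t\in[0,T]}\|u(t+h)-u(t)\|.$$
Finally, $2hF(u(h))\leq\|u(0)\|^{2}-\|u(h)\|^{2}$ by (\ref{evi0}). Hence
the right-hand side tends to $0$ as $h\to 0^{+}$, because $u$ is
uniformly continuous in $[0,T+1]$.\qed

\section{Proofs}\label{sec:proofs}

From now on $\|\cdot\|$ is the norm of $L^{2}(\Omega)$.

\subsection{Energy bounds}

Here we prove Proposition~\ref{prop:energy}.

\step{Lower bound}
Fix $a\in(0,1)$. We show that, for small $\ep$,
\begin{equation}
\phiep(\sigma)\geq a|\sigma|-(1-a)\qquad\forall\sigma\in\re.
\label{est:lower}
\end{equation}
As $\phiep$ is even and nonnegative, we may assume $\sigma\geq 1-a$. If
$\sigma\geq\ep^{-a}$, then $\log(1+\sigma^{2})\geq 2a|\log\ep|$, and so
$$\phiep(\sigma)\geq\frac{a}{\ep}+\frac{\ep}{4}\,\sigma^{2}
\geq\sqrt{a}\,\sigma\geq a\sigma.$$
If $1-a\leq\sigma\leq\ep^{-a}$, then
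$$\phiep(\sigma)\geq\frac{\log(1+(1-a)^{2})}{2\ep|\log\ep|}
\geq\ep^{-a}\geq\sigma,$$
where the middle inequality holds for small $\ep$ because
$\ep^{1-a}|\log\ep|\to 0$.

The right-hand side of (\ref{est:lower}) is convex, so it lies below
$\phieps$ as well. Integrating over $\Omega$ we obtain
$a\,TV\leq\Fep+(1-a)|\Omega|$ in $H^{1}(\Omega)$, and this inequality is
trivial outside $H^{1}(\Omega)$. Statement~(1) follows by taking $a$
close to $1$.

\step{Upper bound}
On $[0,2/\ep]$ the convex function $\phieps$ lies below its chord, hence
$$\phieps(\sigma)\leq\frac{\ep\sigma}{2}\,\phiep\Bigl(\frac{2}{\ep}\Bigr)
=\left(\frac{\log(1+4\ep^{-2})}{4|\log\ep|}+\frac{1}{2}\right)\sigma
\qquad\forall\sigma\in[0,2/\ep].$$
The factor in parentheses tends to $1$, so
$\limsup_{\ep\to 0^{+}}\Fep(z)\leq TV(z)$ for every Lipschitz function
$z$. It is therefore enough to find a Lipschitz function $z$ with
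$\|z-w\|<\eta$ and $TV(z)<TV(w)+\eta$.

This is a standard construction. Extend $w$ to
$\widetilde{w}\in BV(\re^{n})$ with $|D\widetilde{w}|(\partial\Omega)=0$,
and let $w_{r}$ be its mollification with radius $r$. As $r\to 0^{+}$ we
have $w_{r}\to w$ in $L^{1}(\Omega)$ and
$$\int_{\Omega}|\nabla w_{r}|\,dx\leq|D\widetilde{w}|(\Omega+B_{r})
\longrightarrow|D\widetilde{w}|(\overline{\Omega})=TV(w).$$
Let $\theta$ be the truncation at levels $\pm M$, with $M$ so large that
$\|\theta(w)-w\|<\eta$. The functions $\theta(w_{r})$ are Lipschitz, and
$TV(\theta(w_{r}))\leq TV(w_{r})$. They are bounded by $M$ and tend to
$\theta(w)$ in $L^{1}(\Omega)$, hence also in $L^{2}(\Omega)$. Thus
$z:=\theta(w_{r})$ has the required properties for small $r$.\qed

\subsection{Convergence of the flows}

Here we prove Theorem~\ref{thm:main}.

\step{Bounded time intervals}
Proposition~\ref{prop:energy} says that $F_{\ep}=\Fep$ and $F=TV$ satisfy
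(i) and (ii) of Theorem~\ref{thm:abstract}. Hence $\uep\to u$ uniformly
in $[0,T]$ for every $T>0$.

\step{The limit of $u$ at infinity}
Apply (\ref{evi}) to $u$ with $w=-u(t)$. The two energy terms are finite
and equal, so $4\|u(t)\|^{2}\leq\|u(s)+u(t)\|^{2}$. By the parallelogram
law this reads
$$\|u(s)-u(t)\|^{2}\leq 2\|u(s)\|^{2}-2\|u(t)\|^{2}
\qquad\forall\,0\leq s<t.$$
In particular $\|u(t)\|$ is nonincreasing, hence convergent, and the same
inequality shows that $u(t)$ is Cauchy as $t\to+\infty$. Let $u_{\infty}$
be its limit. From (\ref{evi0}) we have
$TV(u(t))\leq\|u_{0}\|^{2}/(2t)$, so $TV(u_{\infty})=0$ by lower
semicontinuity. This means that $\nabla u_{\infty}=0$, and therefore
$\Fep(u_{\infty})=0$ for every $\ep$.

\step{Large times}
By (\ref{evi}) with $w=u_{\infty}$, both $\|\uep(t)-u_{\infty}\|$ and
$\|u(t)-u_{\infty}\|$ are nonincreasing. For $t\geq T$ we deduce that
\begin{align*}
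\|\uep(t)-u(t)\|&\leq\|\uep(T)-u_{\infty}\|+\|u(T)-u_{\infty}\|\\
&\leq\|\uep(T)-u(T)\|+2\|u(T)-u_{\infty}\|.
\end{align*}
Together with the uniform convergence in $[0,T]$, this gives
$$\limsup_{\ep\to 0^{+}}\,\sup_{t\geq 0}\|\uep(t)-u(t)\|
\leq 2\|u(T)-u_{\infty}\|,$$
and the theorem follows as $T\to+\infty$.\qed

\begin{rmk}[Other descriptions of the solutions]\label{rmk:notions}
In~\cite{CG} solutions are also described by an energy dissipation
inequality and, for $\ep>0$, by Young measures. The proof above uses
neither. For completeness we recall why each of them implies
(\ref{defn:gf}).

The dissipation inequality is
$F(v(s))-F(v(t))\geq\frac12\int_{s}^{t}(\|v'\|^{2}+\|p\|^{2})\,d\tau$,
where $p(\tau)$ is the subgradient of $F$ at $v(\tau)$ with least norm.
By the chain rule $\frac{d}{d\tau}F(v)=\langle p,v'\rangle$
\cite[Lemma~3.3]{brezis}, it says that
$\int_{s}^{t}\|v'+p\|^{2}\,d\tau\leq 0$ for $0<s<t$. So $-v'$ is a
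subgradient, which is (\ref{defn:gf}).

Now set $\Phi(\xi):=\phiep(|\xi|)$ and $\Psi(\xi):=\phieps(|\xi|)$. A
Young measure solution $v$, in the uniqueness class of~\cite{demoulini},
comes with probability measures $\nu=\nu_{x,t}$ supported in
$\{\Phi=\Psi\}$ and with barycenter $\nabla v$. The flux
$q:=\int\nabla\Phi\,d\nu$ satisfies
$$\int\nabla\Phi(\xi)\cdot\xi\,d\nu(\xi)=q\cdot\nabla v,
\qquad
\langle v',\zeta\rangle=-\int_{\Omega}q\cdot\nabla\zeta\,dx
\quad\forall\zeta\in H^{1}(\Omega).$$
At a contact point $\xi$ we have
$\Psi(y)\geq\Psi(\xi)+\nabla\Phi(\xi)\cdot(y-\xi)$ for all $y\in\re^{n}$.
Integration with respect to $\nu$ and Jensen's inequality give
$\Psi(y)\geq\Psi(\nabla v)+q\cdot(y-\nabla v)$. Taking $y=\nabla w(x)$
with $w\in H^{1}(\Omega)$, and integrating over $\Omega$, we obtain
(\ref{defn:gf}) for $F=\Fep$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AFP} {\sc L.~Ambrosio, N.~Fusco, D.~Pallara};
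\emph{Functions of Bounded Variation and Free Discontinuity Problems}.
Oxford University Press, 2000.

\bibitem{AGS} {\sc L.~Ambrosio, N.~Gigli, G.~Savar\'e};
\emph{Gradient Flows in Metric Spaces and in the Space of Probability
Measures}. Second edition, Birkh\"auser, Basel, 2008.

\bibitem{ABCM} {\sc F.~Andreu, C.~Ballester, V.~Caselles,
J.~M.~Maz\'on}; Minimizing total variation flow.
\emph{Differential Integral Equations} \textbf{14} (2001), 321--360.

\bibitem{attouch} {\sc H.~Attouch};
\emph{Variational Convergence for Functions and Operators}.
Pitman, Boston, 1984.

\bibitem{benilan} {\sc Ph.~B\'enilan}; Solutions int\'egrales
d'\'equations d'\'evolution dans un espace de Banach.
\emph{C.~R.\ Acad.\ Sci.\ Paris S\'er.~A-B} \textbf{274} (1972),
A47--A50.

\bibitem{brezis} {\sc H.~Brezis};
\emph{Op\'erateurs maximaux monotones et semi-groupes de contractions
dans les espaces de Hilbert}. North-Holland, Amsterdam, 1973.

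\bibitem{bruck} {\sc R.~E.~Bruck}; Asymptotic convergence of nonlinear
contraction semigroups in Hilbert space.
\emph{J.~Funct.\ Anal.} \textbf{18} (1975), 15--26.

\bibitem{CM} {\sc Ph.~Cl\'ement, J.~Maas}; A Trotter product formula for
gradient flows in metric spaces.
\emph{J.~Evol.\ Equ.} \textbf{11} (2011), 405--427.

\bibitem{CG} {\sc M.~Colombo, M.~Gobbino}; Passing to the limit in
maximal slope curves: from a regularized Perona-Malik equation to the
total variation flow.
\emph{Math.\ Models Methods Appl.\ Sci.} \textbf{22} (2012), 1250017;
arXiv:1103.3365.

\bibitem{DS} {\sc S.~Daneri, G.~Savar\'e}; Eulerian calculus for the
displacement convexity in the Wasserstein distance.
\emph{SIAM J.~Math.\ Anal.} \textbf{40} (2008), 1104--1122.

\bibitem{demoulini} {\sc S.~Demoulini}; Young measure solutions for a
nonlinear parabolic equation of forward-backward type.
\emph{SIAM J.~Math.\ Anal.} \textbf{27} (1996), 376--403.

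\bibitem{DSPS} {\sc R.~Duits, E.~St-Onge, J.~Portegies, B.~Smets};
Total variation and mean curvature PDEs on $\re^{d}\rtimes S^{d-1}$.
arXiv:1902.08145 (2019).

\bibitem{GLR} {\sc Y.~Giga, M.~{\L}asica, P.~Rybka}; Mosco convergence
framework for singular limits of gradient flows on Hilbert spaces with
applications. arXiv:2511.16486 (2025).

\bibitem{guidotti} {\sc P.~Guidotti}; A backward-forward regularization
of the Perona-Malik equation.
\emph{J.~Differential Equations} \textbf{252} (2012), 3226--3244.

\bibitem{KP} {\sc D.~Kinderlehrer, P.~Pedregal}; Weak convergence of
integrands and the Young measure representation.
\emph{SIAM J.~Math.\ Anal.} \textbf{23} (1992), 1--19.

\bibitem{MS} {\sc M.~Muratori, G.~Savar\'e}; Gradient flows and evolution
variational inequalities in metric spaces. II: variational convergence.
arXiv:2612.15092 (2026).

\bibitem{NSV} {\sc R.~H.~Nochetto, G.~Savar\'e, C.~Verdi}; A posteriori
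error estimates for variable time-step discretizations of nonlinear
evolution equations.
\emph{Comm.\ Pure Appl.\ Math.} \textbf{53} (2000), 525--589.

\bibitem{PM} {\sc P.~Perona, J.~Malik}; Scale-space and edge detection
using anisotropic diffusion.
\emph{IEEE Trans.\ Pattern Anal.\ Mach.\ Intell.} \textbf{12} (1990),
629--639.

\bibitem{tolle} {\sc J.~M.~T\"olle}; Convergence of solutions to the
$p$-Laplace evolution equation as $p$ goes to 1. arXiv:1103.0229.

\end{thebibliography}

\end{document}
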